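\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\bb}{\bar\beta}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\In}{In}

\title{Analytic Semiroots for Plane Branches of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a branch with one Puiseux pair, Cano, Corral and Senovilla-Sanz proved that the $1$-forms of a standard basis define dicritical packages of curves whose semimodule of differential values is a truncation of that of the branch. We extend this theorem to all singular plane branches and we determine its exact range. A numerical rule selects certain generators of the semimodule, which we call essential. Every $1$-form with an essential value is totally dicritical, and all the curves in its package have the same semimodule, given by a closed formula. The list of essential values determines the semimodule, and it is this list that gets truncated. Conversely, at a value that is not essential, no branch with the relevant semigroup has a truncated semimodule. Truncating the list of all generators gives a wrong answer already for two Puiseux pairs.
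\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The differential values are the main discrete invariants in the analytic classification of plane branches, begun by Zariski \cite{Z} and completed by Hefez and Hernandes \cite{HH2}. They form a semimodule $\Lambda$ over the semigroup $\Gamma$ of the branch. For cusps, that is, branches with one Puiseux pair, its structure goes back to Delorme \cite{De}.

Cano, Corral and Senovilla-Sanz \cite{CCS} gave a geometric meaning to this structure. Let $\lambda_{-1}<\lambda_0<\cdots<\lambda_s$ be the minimal generators of $\Lambda$ for a cusp. A $1$-form with value $\lambda_i$, $i\geq1$, is totally dicritical along the last divisor of the resolution. Its invariant curves through that divisor are the \emph{analytic semiroots}. The main theorem of \cite{CCS} states that all of them have the semimodule generated by $\lambda_{-1},\ldots,\lambda_{i-1}$, and that the earlier forms of a standard basis keep their values on them. There is a similar statement for a last form that leaves the cusp invariant.

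Part of this picture is known in higher genus. Corral, Hernandes and Hernandes \cite{CHH} construct dicritical foliations from the classical semiroots. Fortuny Ayuso and Rib\'on \cite{FR} prove that, apart from $dx$ and $dy$, a suitable system of generators of $\Lambda$ can be represented by dicritical forms. De Abreu and Hernandes \cite{AH} and de Abreu \cite{A} compare $\Lambda$ with the semimodules of the classical semiroots. To our knowledge, the semimodules of the curves in the dicritical packages have not been determined beyond the case of cusps. This is the problem we consider.

Let $\C$ be a singular branch with characteristic exponents $n=\beta_0<\beta_1<\cdots<\beta_g$. Put $e_k=\gcd(\beta_0,\ldots,\beta_k)$ and $d_k=n/e_k$, and let $E_k$ be the exceptional divisor corresponding to the $k$-th Puiseux pair. We fix a parametrization $\phi(t)=(t^n,y(t))$ with $\ord y(t)=\beta_1$. For a function $h$ we put $\nu(h)=\ord(h\circ\phi)$. For a $1$-form $\eta=A\,dx+B\,dy$ we write
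$$
\phi^*\eta=a_\eta(t)\frac{dt}{t},\qquad \nu(\eta)=\nu_\C(\eta)=\ord a_\eta,\qquad p(\eta)=\nu(B).
$$
Thus $\Lambda=\Lambda^\C$ is the set of finite values $\nu(\eta)$.

The \emph{Ap\'ery sequence} of a subset of $\mathbb Z_{\geq0}$ is the increasing list of its minima in the residue classes modulo $n$ that it meets. We denote the Ap\'ery sequences of $\Gamma$ and $\Lambda$ by
$$
0=\gamma_0<\gamma_1<\cdots<\gamma_{n-1},\qquad n=\alpha_0<\alpha_1<\cdots<\alpha_{n-1},
$$
and we put $\gamma_n=\alpha_n=\infty$. For $1\leq r\leq n$ we define
$$
p_r=\gamma_{r-1}+n-\alpha_{r-1},\qquad \kappa_r=\alpha_r-p_r.
$$
Note that $p_1=0$ and $\kappa_1=\alpha_1=\beta_1$.

\begin{defn}\label{def:essential}
Let $1\leq k\leq g$ and $d_{k-1}<r\leq d_k$. We say that $\alpha_r$ is an \emph{essential value} of $\C$ if
\begin{enumerate}
\item[(E1)] $\kappa_r\geq\kappa_j$ for all $j<r$;
\item[(E2)] $\alpha_j+p_r-n$ belongs to $\Gamma$ for all $j<r$, but not for $j=r$;
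\item[(E3)] $\kappa_r>\beta_k$.
\end{enumerate}
An \emph{essential form} for $\alpha_r$ is any $1$-form $\omega$ with $\nu(\omega)=\alpha_r$. When $r=n$, so that $\C$ is invariant, we also require that $p(\omega)=p_n$.
\end{defn}

By (E2), the finite essential values are minimal generators of $\Lambda$. We shall see that $\alpha_n=\infty$ is always essential and has essential forms. For a cusp, the essential values are $\lambda_1,\ldots,\lambda_s,\infty$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\alpha_r$ be an essential value of a singular plane branch $\C$, with $d_{k-1}<r\leq d_k$, and let $\omega$ be any essential form for $\alpha_r$. Then $\omega$ is totally $E_k$-dicritical. For every free point $P\in E_k$, the invariant branch $\C_P$ of $\omega$ through $P$ has the following properties.
\begin{enumerate}
\item[a)] The Ap\'ery sequence of $e_k\Lambda^{\C_P}$ consists of $\alpha_0,\ldots,\alpha_{r-1}$, followed by
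$$
\alpha_{r-1}+\gamma_j-\gamma_{r-1},\qquad r\leq j<d_k.
$$
In particular, $\Lambda^{\C_P}$ depends neither on $P$ nor on $\omega$.
\item[b)] We have $e_k\nu_{\C_P}(\eta)=\nu_\C(\eta)$ for every $1$-form $\eta$ with $\nu_\C(\eta)\leq\alpha_{r-1}$.
\item[c)] The finite essential values of $\C_P$ are the numbers $\alpha_j/e_k$, where $j<r$ and $\alpha_j$ is essential for $\C$. The essential forms of $\C$ for these $\alpha_j$ are essential for $\C_P$, and $\omega$ is an essential form of $\C_P$ for the value $\infty$.
\end{enumerate}
\end{theorem}

We call the curves $\C_P$ the \emph{analytic semiroots} of $\C$. For $g=1$ the statement is that of \cite{CCS}, see Remark \ref{rk:cusps}. For $g\geq2$ the semimodule of $\C_P$ need not be generated by the earlier generators of $\Lambda$, and it need not even be contained in $\Lambda$, see Example \ref{ex:one}.

The restriction to essential values cannot be relaxed.

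\begin{theorem}\label{th:converse}
A value $\lambda\in\Lambda$ is essential if and only if there are an index $1\leq m\leq g$ and a branch $\D$, with characteristic exponents $\beta_0/e_m,\ldots,\beta_m/e_m$, such that
$$
e_m\Lambda^\D\cap[0,\lambda]=\Lambda\cap[0,\lambda).
$$
\end{theorem}

Thus, if some such branch truncates $\Lambda$ at $\lambda$, then so does every curve in the package of every form with value $\lambda$. It also follows that $\Gamma$ and the essential values determine $\Lambda$, so that c) characterizes the semimodule of the analytic semiroots.

The proofs do not use Delorme's decomposition. We compute instead the values of the ideal generated by the coefficients of $\omega$, since this ideal is the same for all the curves of the package. The main tools are an inequality between the two Ap\'ery sequences and the Kemperman--Scherk addition theorem in $\mathbb Z/n\mathbb Z$. Two lemmas needed only for Theorem \ref{th:converse} are proved in the Appendix.

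\section{Branches and Ap\'ery Sequences}
We write $\mathcal O=\mathbb C\{x,y\}$ and $\Omega=\mathcal O\,dx\oplus\mathcal O\,dy$. For $\eta,\eta'\in\Omega$, we define $[\eta,\eta']\in\mathcal O$ by $\eta\wedge\eta'=[\eta,\eta']\,dx\wedge dy$. For $v\in\mathbb R$, we put
$$
\mathcal O_v=\{h\in\mathcal O;\ \nu(h)\geq v\},\qquad \Omega_v=\{\eta\in\Omega;\ \nu(\eta)\geq v\}.
$$

\subsection{The Semigroup}
We recall some classical facts, see \cite{Ap,W,Z}. Let $\bb_0=n,\bb_1,\ldots,\bb_g$ be the minimal generators of $\Gamma$, and put $\beta_{g+1}=\bb_{g+1}=\infty$. With $n_k=e_{k-1}/e_k$ and $N_k=\sum_{i=1}^k(n_i-1)\bb_i$, we have
$$
\bb_k=N_{k-1}+\beta_k,\qquad n_k\bb_k=N_k+\beta_k,\qquad 1\leq k\leq g.
$$
If $j=\sum_{i=1}^g j_id_{i-1}$ with $0\leq j_i<n_i$, then $\gamma_j=\sum_{i=1}^g j_i\bb_i$. This has the following consequences.
\begin{enumerate}
\item[(S1)] We have $\gamma_{d_k-1}=N_k$, $\gamma_{d_k}=\bb_{k+1}$, $\gamma_j+\gamma_{n-1-j}=N_g$ and $\gamma_j-\gamma_{j-1}>n$.
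\item[(S2)] The set $\Gamma\cap e_k\mathbb Z=\langle\bb_0,\ldots,\bb_k\rangle$ contains all the elements of $\Gamma$ smaller than $\bb_{k+1}$, and all the multiples of $e_k$ greater than $N_k-n$.
\end{enumerate}

For $1\leq k\leq g$, the terms of $y(t)$ of degree smaller than $\beta_k$ form a polynomial $Y(s)$ in $s=t^{e_{k-1}}$. Since $x=s^{d_{k-1}}$, the product
\begin{equation}\label{eq:F}
F_k=\prod_{\zeta^{d_{k-1}}=1}\bigl(y-Y(\zeta s)\bigr)
\end{equation}
is a polynomial in $x,y$. It is a classical semiroot, with $\nu(F_k)=\bb_k$ and $\nu(\partial F_k/\partial y)=N_{k-1}$. We denote by $F_{g+1}$ a reduced equation of $\C$.

\subsection{Restriction to a Transversal Line}
Multiplication by $x$ embeds $\Omega/\Omega_{v-n}$ into $\Omega/\Omega_v$, and the same holds for functions. Counting dimensions, we obtain
\begin{equation}\label{eq:colength}
\dim\frac{\mathcal O}{\mathcal O_v+x\mathcal O}=\#\{j;\ \gamma_j<v\},\qquad
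\dim\frac{\Omega}{\Omega_v+x\Omega}=\#\{j;\ \alpha_j<v\}.
\end{equation}
The first equality shows that
\begin{equation}\label{eq:yorder}
\ord h(0,y)\leq l\ \Longrightarrow\ \nu(h)\leq\gamma_l,\qquad 0\leq l\leq n.
\end{equation}
It also shows that for each $l<n$ there is $h_l$ with $\ord h_l(0,y)=l$ and $\nu(h_l)=\gamma_l$.

\begin{lemma}\label{lem:bounds}
We have the following bounds.
\begin{enumerate}
\item $\alpha_{2l}\geq\gamma_l+n$ and $\alpha_{2l-1}\geq\gamma_l$, for $1\leq l\leq n/2$.
\item $p_r<(n_k-1)\bb_k$, for $1\leq k\leq g$ and $1\leq r\leq d_k$.
\item $2p_n<N_g+n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The forms $h_ldx,h_ldy\in\Omega_{\gamma_l+n}$ span a submodule of colength $2l$ in $\Omega/x\Omega$. The forms $h_ldx,dh_l\in\Omega_{\gamma_l}$ span one of colength $2l-1$. Now apply \eqref{eq:colength}.

(2) If $r\leq(n_k-1)d_{k-1}$, then $p_r\leq\gamma_{r-1}<(n_k-1)\bb_k$. Otherwise $r=(n_k-1)d_{k-1}+l$ with $1\leq l\leq d_{k-1}$, and $\gamma_{r-1}=(n_k-1)\bb_k+\gamma_{l-1}$. In this case $r\geq2l$, so $\alpha_{r-1}\geq\gamma_l>\gamma_{l-1}+n$, and the bound follows.

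(3) We have to see that $2\alpha_{n-1}>N_g+n$. If $n=2l$, then $2\alpha_{n-1}\geq2\gamma_l>\gamma_l+\gamma_{l-1}+n=N_g+n$. If $n=2l+1$, then $2\alpha_{n-1}\geq2\gamma_l+2n=N_g+2n$.
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $0\leq i\leq j\leq n$ with $i<n$, and let $v\leq\alpha_j$ be a real number. There are $\eta\in\Omega_{\alpha_i}$ and $\eta'\in\Omega_v$ such that $\nu([\eta,\eta'])\leq\gamma_{\lfloor(i+j)/2\rfloor}$.
\end{lemma}
\begin{proof}
Increasing $v$, we may assume that $v=\alpha_j$ if $j<n$, and that $v>\alpha_{n-1}$ if $j=n$. Let $L\supset L'$ be the images of $\Omega_{\alpha_i}$ and $\Omega_v$ in $\Omega/x\Omega\simeq\mathbb C\{y\}^2$. By \eqref{eq:colength}, they have colengths $i$ and $j$. Hence $L$ has a basis $\epsilon_1,\epsilon_2$ such that $y^a\epsilon_1,y^b\epsilon_2$ is a basis of $L'$, with $a\leq b$ and $a+b=j-i$. Lift $\epsilon_2$ to $\eta\in\Omega_{\alpha_i}$ and $y^a\epsilon_1$ to $\eta'\in\Omega_v$. The order of $[\eta,\eta'](0,y)$ is $i+a\leq(i+j)/2$, and we apply \eqref{eq:yorder}.
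\end{proof}

\section{Weighted Initial Parts}\label{sec:initial}
The difference $\nu(\eta)-p(\eta)$ measures how well the fraction $-A/B$ approximates $dy/dx$ along $\C$. We compare it with a real parameter $\kappa$. The comparison of $\nu(\eta)$ with $\nu(B)+\beta_k$ is used in \cite{AH}, and the forms of \cite{FR} are organized by the contact of their invariant curves with $\C$.

\subsection{Initial Vectors}
Fix a real number $\kappa>n$, the \emph{weight}, and put $\delta=n+\kappa$. For $v\in\mathbb R$, let
$$
W_v=\{\eta\in\Omega;\ \nu(\eta)\geq v,\ p(\eta)\geq v-\kappa\}.
$$
The \emph{initial vector} $\In_v\eta\in\mathbb C^2$ of $\eta=A\,dx+B\,dy\in W_v$ consists of the coefficient of $t^v$ in $a_\eta$ and the coefficient of $t^{v-\kappa}$ in $b_\eta=B\circ\phi$. The coefficient of a non-integer power is zero. We put $G_v=\In_v(W_v)$. Multiplying by $x$, we see that $G_v\subset G_{v+n}$.

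From the identity
\begin{equation}\label{eq:identity}
nt^n\,([\eta,\eta']\circ\phi)=a_\eta b_{\eta'}-a_{\eta'}b_\eta
\end{equation}
we obtain, for $\eta\in W_v$ and $\eta'\in W_{v'}$, that
\begin{equation}\label{eq:wedge}
\begin{gathered}
\nu([\eta,\eta'])\geq v+v'-\delta,\quad\text{with equality if and only if}\\
\In_v\eta\ \text{ and }\ \In_{v'}\eta'\ \text{ are linearly independent.}
\end{gathered}
\end{equation}

Let us define
$$
q(\kappa)=\min\{p(\eta);\ \nu(\eta)>p(\eta)+\kappa\},\qquad u=\kappa+q(\kappa).
$$
The set is nonempty, as $\eta=dF_{g+1}$ shows. The number $u$ is the least $v$ such that $(0,1)\in G_v$. A form $\eta\in\Omega_v\setminus W_v$ satisfies $p(\eta)+\kappa<v\leq\nu(\eta)$, and hence $u<v$. Therefore
$$
W_v=\Omega_v\quad\text{for } v\leq u.
$$
It follows that, for $v<u$, the space $G_v$ is a line if $v\in\Lambda$ and is zero otherwise.

Lemma \ref{lem:lattice} and \eqref{eq:wedge} now give the following inequality.

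\begin{lemma}\label{lem:ineq}
Let $0\leq i\leq j\leq n$, with $\alpha_i\leq u$, and let $v\leq\min\{\alpha_j,u\}$. Then
$$
\alpha_i+v-\delta\leq\gamma_{\lfloor(i+j)/2\rfloor}.
$$
If equality holds, then $G_{\alpha_i}+G_v=\mathbb C^2$. \qed
\end{lemma}

For $i=j-1$ and $v=\alpha_j$, this inequality reads $\kappa_j\leq\kappa$.

\subsection{New Directions}
We say that $\omega\in W_v$ is \emph{new at $v$} if $n<v\leq u$ and $\In_v\omega\notin G_{v'}$ for all $v'<v$. For instance, any form that realizes the minimum $q(\kappa)$ is new at $u$. We denote by $\mathcal I_\omega=[\omega,\Omega]$ the ideal generated by the coefficients of $\omega$, and by $\nu(\mathcal I_\omega)$ the set of its finite values.

\begin{prop}\label{prop:new}
Let $\omega$ be new at $v$. Define $r$ by $\alpha_{r-1}<v\leq\alpha_r$, and put $T=2v-\delta$. Then:
\begin{enumerate}
\item $p(\omega)=v-\kappa=p_r$ and $\gamma_{r-1}<T\leq\gamma_r$.
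\item $\nu([\omega,\eta])=\nu(\eta)+p_r-n<T$ if $\nu(\eta)<v$, and $\nu([\omega,\eta])\geq T$ otherwise.
\item $\mathcal O_T\subset\mathcal I_\omega$.
\item The Ap\'ery sequence of $\nu(\mathcal I_\omega)$ is
$$
\alpha_0+p_r-n,\ \ldots,\ \alpha_{r-1}+p_r-n=\gamma_{r-1},\ \gamma_r,\ \ldots,\ \gamma_{n-1}.
$$
\end{enumerate}
\end{prop}
\begin{proof}
If $\nu(\eta)=v'<v$, then $\In_{v'}\eta$ is nonzero and independent of $\In_v\omega$. By \eqref{eq:wedge}, we have $\nu([\omega,\eta])=v'+v-\delta$. If $\nu(\eta)\geq v$, then $\eta\in W_v$ and $\nu([\omega,\eta])\geq T$. Taking $\eta=dx$, we obtain $p(\omega)=v-\kappa$.

In particular, the $r$ numbers $\alpha_j+v-\delta$, $j<r$, belong to $\Gamma$. They lie in distinct classes modulo $n$, so the largest one is at least $\gamma_{r-1}$. By Lemma \ref{lem:ineq} it is at most $\gamma_{r-1}$. Hence $\alpha_{r-1}+v-\delta=\gamma_{r-1}$, which gives $v-\kappa=p_r$ and $T>\gamma_{r-1}$. If $r<n$, Lemma \ref{lem:lattice} with $i=j=r$ provides two forms in $\Omega_v=W_v$ whose bracket has value at most $\gamma_r$. Thus $T\leq\gamma_r$. This proves (1) and (2).

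Let us prove (3). If $\omega=h\omega'$ with $h(0)=0$, then $\omega'\in W_{v-\nu(h)}$ and its initial vector is a nonzero multiple of $\In_v\omega$. This is impossible, so the coefficients of $\omega$ are coprime. Consequently $\mathcal O/\mathcal I_\omega$ has finite length, and the kernel of $\eta\mapsto[\omega,\eta]$ is $\mathcal O\omega$.

Assume that $\mathcal O_T\not\subset\mathcal I_\omega$. Then there is $h\in\mathcal O_T\setminus\mathcal I_\omega$ such that $xh,yh\in\mathcal I_\omega$. Write
$$
xh=[\omega,\eta_1],\qquad yh=[\omega,\eta_2].
$$
We have $y\eta_1-x\eta_2=f\omega$ for some $f\in\mathcal O$. By (2), both $\eta_1$ and $\eta_2$ belong to $\Omega_v=W_v$. Thus $f\omega\in W_{v+n}$, and $f$ is not a unit. Writing $f=yf_1-xf_2$, we get
$$
y(\eta_1-f_1\omega)=x(\eta_2-f_2\omega).
$$
So $\eta_1-f_1\omega=x\eta$ for some $\eta\in\Omega$. Then $h=[\omega,\eta]\in\mathcal I_\omega$, a contradiction.

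By (2) and (3), the set $\nu(\mathcal I_\omega)$ is the union of $(\Lambda\cap[0,v))+p_r-n$ and $\Gamma\cap[T,\infty)$. The numbers $\alpha_j+p_r-n$, $j<r$, are elements of $\Gamma$ not exceeding $\gamma_{r-1}$, so their classes are those of $\gamma_0,\ldots,\gamma_{r-1}$. In the other classes the minima are $\gamma_r,\ldots,\gamma_{n-1}$, since $T\leq\gamma_r$. This proves (4).
\end{proof}

\begin{corollary}\label{cor:q}
Let $\rho$ be the first index such that $\kappa_\rho>\kappa$. Then
$$
q(\kappa)=p_\rho,\qquad \alpha_{\rho-1}\leq u<\alpha_\rho,\qquad \gamma_{\rho-1}\leq2u-\delta<\gamma_\rho,
$$
and $\alpha_j+p_\rho-n\in\Gamma$ for all $j<\rho$.
\end{corollary}
\begin{proof}
Define $r$ by $\alpha_{r-1}\leq u<\alpha_r$. For all small $\varepsilon>0$ we have $q(\kappa+\varepsilon)=q(\kappa)$, and a form realizing this minimum is new at $u+\varepsilon$ for the weight $\kappa+\varepsilon$. Proposition \ref{prop:new} then gives all the assertions with $r$ in place of $\rho$. In particular $\kappa_r=\alpha_r-q(\kappa)>\kappa$. For $j<r$ we have $\kappa_j\leq\kappa$, by Lemma \ref{lem:ineq}. Hence $r=\rho$.
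\end{proof}

\subsection{Essential Forms Are New}
We use the theorem of Kemperman and Scherk \cite{K,S}, see also \cite{L}:
\begin{quote}\em
If $X$ and $X'$ are finite nonempty subsets of an abelian group, then every element of $X+X'$ has at least $\#X+\#X'-\#(X+X')$ representations as the sum of an element of $X$ and an element of $X'$.
\end{quote}

\begin{lemma}\label{lem:pairing}
Assume that $\alpha_r\leq u$. Let $\{0,\ldots,r\}=I\sqcup J$ be a partition, with $I\neq\emptyset$ and $r\in J$, such that $\alpha_i+\alpha_j-\delta\in\Gamma$ for all $(i,j)\in I\times J$. Then there are $i\in I$ and an integer $l$ such that
$$
i+r=2l+1,\qquad \alpha_i+\alpha_r-\delta=\gamma_l.
$$
\end{lemma}
\begin{proof}
Let $l$ be the largest index such that
\begin{equation}\label{eq:class}
\alpha_i+\alpha_j-\delta\equiv\gamma_l\pmod n
\end{equation}
for some $(i,j)\in I\times J$. Consider such a pair, and let $a<b$ be its two indices. By Lemma \ref{lem:ineq},
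$$
\gamma_l\leq\alpha_a+\alpha_b-\delta<\alpha_{a+1}+\alpha_b-\delta\leq\gamma_{\lfloor(a+b+1)/2\rfloor}.
$$
Hence $i+j\geq2l+1$, and in particular $l<r$.

Let $X,X'\subset\mathbb Z/n\mathbb Z$ be the sets of classes of the $\alpha_i$, $i\in I$, and of the $\alpha_j$, $j\in J$. We have $\#X+\#X'=r+1$ and $\#(X+X')\leq l+1$. By the Kemperman--Scherk theorem, we can choose $r-l$ pairs satisfying \eqref{eq:class}. They are pairwise disjoint, because each index of such a pair determines the other.

The sum of the $2(r-l)$ indices in these pairs is at least $(r-l)(2l+1)$. This number is exactly the sum of the $2(r-l)$ largest integers not exceeding $r$. Therefore $r$ is one of the indices, and each chosen pair has sum $2l+1$. For the pair $(i,r)$, we have $\alpha_i+\alpha_r-\delta\geq\gamma_l$, and Lemma \ref{lem:ineq} gives the opposite inequality.
\end{proof}

\begin{prop}\label{prop:essentialnew}
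The value $\alpha_n=\infty$ is essential and it has essential forms. If $\omega$ is an essential form for an essential value $\alpha_r$, then, for a suitable weight, $\omega$ is new at some $v$ with $\alpha_{r-1}<v\leq\alpha_r$.
\end{prop}
\begin{proof}
Consider first $r=n$. Conditions (E1) and (E3) are trivial. For $\kappa$ large we have $\rho=n$ in Corollary \ref{cor:q}. This gives (E2), and a form $\eta$ with $p(\eta)=p_n$ and $\nu(\eta)>p_n+\kappa$. Since $\kappa$ is large, $a_\eta/t^n$ lies in the conductor ideal of $\C$. Thus $\phi^*(\eta-h\,dx)=0$ for some $h\in\mathcal O$, and $\eta-h\,dx$ is an essential form. Any essential form for $\infty$ realizes $q(\kappa)$, so it is new at $u>\alpha_{n-1}$.

Let now $r<n$, and take $\kappa=\kappa_r$, so that $\alpha_r-\delta=p_r-n$. By (E1) and Corollary \ref{cor:q}, we have $\alpha_r\leq u$. By (E2), we have $2\alpha_r-\delta\notin\Gamma$. In view of \eqref{eq:wedge}, the space $G_{\alpha_r}$ is then a line, spanned by the initial vector of $\omega$.

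Each nonzero $G_{v'}$ with $v'<\alpha_r$ is one of the lines $G_{\alpha_i}$, $i<r$. So, if $\omega$ is not new at $\alpha_r$, the set
$$
I=\{i<r;\ G_{\alpha_i}=G_{\alpha_r}\}
$$
is nonempty. Let $J$ be its complement in $\{0,\ldots,r\}$. For $(i,j)\in I\times J$ we have $\alpha_i+\alpha_j-\delta\in\Gamma$, by \eqref{eq:wedge} if $j<r$ and by (E2) if $j=r$. Lemma \ref{lem:pairing} provides $i\in I$ such that equality holds in Lemma \ref{lem:ineq} for $j=r$ and $v=\alpha_r$. Hence $G_{\alpha_i}+G_{\alpha_r}=\mathbb C^2$, which contradicts $i\in I$.
\end{proof}

\section{Total Dicriticalness}
Fix $1\leq k\leq g$. Let $\pi$ be the minimal embedded resolution of $F_{k+1}=0$. Its last divisor is $E=E_k$, and it has two corners; its other points are the \emph{free points}. An \emph{$E$-curvette} is a branch whose strict transform is smooth and transverse to $E$ at a free point. We denote strict transforms by a tilde and intersection numbers by a dot.

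We recall the following facts, see \cite{W}. An $E$-curvette has characteristic exponents $\beta_0/e_k,\ldots,\beta_k/e_k$ and semigroup $(\Gamma\cap e_k\mathbb Z)/e_k$. Its equation has order $n_k\bb_k/e_k$ along $E$. The curve $\tilde\C$ meets $E$ at a free point $P_0$, with $\tilde\C\cdot E=e_k$. Thus, for $h\in\mathcal O$ and an $E$-curvette $\D$, we have
$$
\nu(h)=e_k\nu_E(h)+\tilde h\cdot\tilde\C,\qquad \nu_\D(h)=\nu_E(h)+\tilde h\cdot\tilde\D.
$$

\begin{lemma}\label{lem:transfer}
If one of the numbers $\nu(h)$, $e_k\nu_E(h)$, $e_k\nu_\D(h)$ is smaller than $n_k\bb_k$, then the three are equal and $\tilde h$ does not meet $E$.
\end{lemma}
\begin{proof}
If $\tilde h$ meets $E$, then for a generic curvette $\D'$ we have $\nu_E(h)=\pi^*\D'\cdot\tilde h\geq n_k\bb_k/e_k$. So the three numbers are at least $n_k\bb_k$. If $\tilde h$ does not meet $E$, they are equal.
\end{proof}

As in \cite{CCS}, we say that $\omega$ is \emph{totally $E$-dicritical} if, at each point of $E$, the form $\pi^*\omega$ is a monomial in the equations of the exceptional components times a nonsingular form, whose foliation is transverse to $E$ and leaves invariant the other exceptional component through the point, if there is one. In that case there is exactly one invariant $E$-curvette $\C_P$ through each free point $P$.

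The next statement is a variant of the dicriticalness criterion and the contact formula of \cite{CHH}.

\begin{prop}\label{prop:dicritical}
Let $\omega\in\Omega$ and $p=p(\omega)$. Assume that $p<(n_k-1)\bb_k$ and $\nu(\omega)>p+\beta_k$. Then $\omega$ is totally $E$-dicritical. Moreover:
\begin{enumerate}
\item At each free point there are coordinates, with $E=(z_1=0)$, in which $\pi^*\omega$ is a unit times $z_1^{(p+\beta_k)/e_k}dz_2$.
\item $\C\cdot\C_{P_0}=N_k+\nu(\omega)-p$, and $\nu(\omega)\leq p+\beta_{k+1}$.
\item $e_k\nu_{\C_P}([\omega,\eta])=e_k\nu_{\C_P}(\eta)+p-n$, for every free point $P$ and every $\eta\in\Omega$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $F=F_k$ and $c=\bb_k/n$. Writing $\omega=A\,dx+B\,dy$, we have
$$
\omega=\frac{BF}{F_y}\,\vartheta,\qquad \vartheta=\frac{dF}{F}+U\frac{dx}{x},\qquad U=\frac{x[\omega,dF]}{BF}.
$$
The factor $BF/F_y$ has value $p+\beta_k<\nu(\omega)$. Hence $U\circ\phi$ takes the value $-c$ at $t=0$. This means that
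$$
\nu(x[\omega,dF]+cBF)>\nu(x[\omega,dF])=\nu(BF)=p+\bb_k.
$$
Since $p+\bb_k<n_k\bb_k$, Lemma \ref{lem:transfer} shows that $U|_E=-c$, and that the strict transforms of $x$, $B$, $F$, $F_y$ and $[\omega,dF]$ miss $E$. At any point of $E$, the function $U$ is therefore a unit times a Laurent monomial in the equations of the exceptional components. This monomial is trivial, because $U|_E$ is a nonzero constant. So $U+c$ is holomorphic around $E$ and vanishes on $E$.

Put $\Phi=F^n/x^{\bb_k}$. Let us evaluate \eqref{eq:F} on the curvettes $x=t^n$, $y=Y(t^{e_{k-1}})+zt^{\beta_k}$, with $z\in\mathbb C^*$. We see that $\Phi$ tends to a nonzero constant times $z^n$ as $t\to0$. Thus $\Phi|_E$ is nonconstant. Its zeros and poles are at the corners, so it is a nonzero power of a coordinate on $E$ that puts the corners at $0$ and $\infty$. Now
$$
\vartheta=\frac1n\frac{d\Phi}{\Phi}+(U+c)\frac{dx}{x}.
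$$
Take local coordinates with $E=(z_1=0)$. At a free point, $\vartheta$ is holomorphic and the coefficient of $dz_2$ is a unit. At a corner $z_1z_2=0$, it is a unit times $dz_2/z_2$ plus a holomorphic multiple of $dz_1$. Hence $\omega$ is totally $E$-dicritical, and (1) follows by rectifying the foliation.

Applying (1) at $P_0$, we get $\nu(\omega)=p+\beta_k+\tilde\C\cdot\tilde\C_{P_0}$. On the other hand, $\C\cdot\C_{P_0}=n_k\bb_k+\tilde\C\cdot\tilde\C_{P_0}$. This gives the equality in (2). The inequality follows because $\C\cdot\C_{P_0}\leq\gamma_{d_k}=N_k+\beta_{k+1}$, by \eqref{eq:yorder}.

Finally, write the identity \eqref{eq:identity} for the branch $\C_P$, on which $a_\omega=0$. By Lemma \ref{lem:transfer} we have $e_k\nu_{\C_P}(B)=p$ and $e_k\nu_{\C_P}(x)=n$. This gives (3).
\end{proof}

\section{Analytic Semiroots}
\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:essentialnew}, we can apply Proposition \ref{prop:new} to $\omega$, with the same index $r$. In particular $p(\omega)=p_r$. By Lemma \ref{lem:bounds}(2) and (E3), the hypotheses of Proposition \ref{prop:dicritical} hold. Hence $\omega$ is totally $E_k$-dicritical, and
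$$
e_k\Lambda^{\C_P}+p_r-n=e_k\nu_{\C_P}(\mathcal I_\omega).
$$
By Lemma \ref{lem:transfer}, this set agrees with $\nu(\mathcal I_\omega)$ below $n_k\bb_k$. It meets exactly $d_k$ classes modulo $n$. The first $d_k$ terms of the sequence in Proposition \ref{prop:new}(4) are at most $\gamma_{d_k-1}=N_k<n_k\bb_k$, so they form its Ap\'ery sequence. Subtracting $p_r-n=\gamma_{r-1}-\alpha_{r-1}$, we obtain a).

If $\nu(\eta)\leq\alpha_{r-1}$, then $\nu([\omega,\eta])=\nu(\eta)+p_r-n\leq\gamma_{r-1}<n_k\bb_k$. Thus $e_k\nu_{\C_P}([\omega,\eta])$ has the same value, and b) follows from Proposition \ref{prop:dicritical}(3).

Let us prove c). The coordinates $x,y$ satisfy our conventions for $\C_P$ as well. We denote with a prime the numbers attached to $\C_P$, multiplied by $e_k$. We have $\gamma'_j=\gamma_j$ for $j<d_k$ and $\alpha'_j=\alpha_j$ for $j<r$. Hence conditions (E1)--(E3) for an index smaller than $r$ are the same for $\C$ and $\C_P$. By b), the corresponding essential forms are essential for $\C_P$.

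By a), we have $p'_j=p_r$ for $r\leq j\leq d_k$. If $r\leq j<d_k$, then $\alpha'_j+p'_j-n=\gamma_j$, so (E2) fails for $\C_P$. For $j=d_k$, the equality $p'_{d_k}=p_r=e_k\nu_{\C_P}(B)$, where $B$ is the coefficient of $dy$ in $\omega$, says that $\omega$ is an essential form of $\C_P$ for $\infty$.
\end{proof}

\begin{remark}
By Proposition \ref{prop:dicritical}, the divisorial order of $\omega$ along $E_k$ is $(p_r+\beta_k)/e_k$, and $\C\cdot\C_{P_0}=N_k+\kappa_r$. Moreover, the whole package has a common standard basis. Indeed, choose forms $\eta_j$ with $\nu(\eta_j)=\alpha_j$ for $j<r$, and $\nu([\omega,\eta_j])=\gamma_j$ for $r\leq j<d_k$. The proof above shows that they realize the sequence in a) on every $\C_P$.
\end{remark}

\begin{remark}\label{rk:cusps}
If $g=1$, then $\gamma_j=j\beta_1$. The semimodule in a) is then the one generated by the elements of $\Lambda$ smaller than $\alpha_r$. All the generators $\lambda_1,\ldots,\lambda_s$ are essential, by Theorem \ref{th:converse}, since the corresponding truncations are known to be semimodules of cusps \cite{CCS}. The last form of an extended standard basis has the least divisorial order among the forms leaving $\C$ invariant \cite{CCS2}, so it is essential for $\infty$. Thus, for cusps, Theorem \ref{th:main} specializes to the main theorem of \cite{CCS}.
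\end{remark}

\begin{example}\label{ex:one}
Consider the branches $\C^a$ given by $(t^6,t^9+t^{10}+at^{11})$, with $a\neq-1/2$. Their semigroup is $\langle6,9,19\rangle$, with Ap\'ery sequence $0,9,19,28,38,47$. The semimodules in this class are known, see \cite{HH1}, and we recompute what we need. Put
$$
F=y^2-x^3,\qquad \theta_1=6x\,dF-19F\,dx,\qquad \theta_2=9y\,dF-19F\,dy.
$$
The forms $dx$, $dy$, $2x\,dy-3y\,dx$ and $dF$ have values $6,9,16,19$, and
$$
a_{\theta_1}=6(1+2a)t^{26}+\cdots,\qquad a_{\theta_2}=(18a-29)t^{29}+\cdots.
$$
By Lemma \ref{lem:bounds}(1), the Ap\'ery sequence of $\Lambda$ is $6,9,16,19,26,\alpha_5$, where $\alpha_5$ is $29$ or $35=16+19$.

If $a\neq29/18$, then $\alpha_5=29$ and
$$
(p_2,\ldots,p_6)=(6,9,15,18,24),\qquad (\kappa_2,\ldots,\kappa_5)=(10,10,11,11).
$$
The essential values are $16,26,29,\infty$. The analytic semiroots for $16$ are ordinary cusps. Those for $26$ and $29$ have, respectively, the Ap\'ery sequences
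\begin{equation}\label{eq:two}
6,9,16,19,29,38\qquad\text{and}\qquad 6,9,16,19,26,35.
\end{equation}
The value $29$ in the first sequence is not in the semimodule generated by $6,9,16,19$.

If $a=29/18$, then $q(11)\leq p(\theta_2)=18<24$, and Corollary \ref{cor:q} excludes $\alpha_5=29$. The value $26$ is still essential. All its analytic semiroots have the differential value $29$, which does not belong to $\Lambda$.
\end{example}

\section{Truncations of the Semimodule}
We need two facts about the characteristic exponents. They are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:first}
Let $0\leq k<g$, and let $\rho$ be the first index such that $e_k$ does not divide $\alpha_\rho$. Then $\rho\leq d_k$ and $\kappa_\rho=\beta_{k+1}$. If $k\geq1$, the value $\alpha_\rho$ is essential.
\end{lemma}

\begin{lemma}\label{lem:qbeta}
For $1\leq k\leq g$, we have $N_{k-1}<q(\beta_k)\leq N_{k-1}+n$.
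\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:converse}]
Assume that $\lambda=\alpha_r$ is essential. We have seen in the proof of Proposition \ref{prop:essentialnew} that its essential forms are new at $\alpha_r$ for the weight $\kappa_r$. Proposition \ref{prop:new}(1) and (E2) give $\alpha_r+p_r-n<\gamma_r$. So the terms that follow $\alpha_{r-1}$ in Theorem \ref{th:main}~a) are greater than $\lambda$, and we can take $\D=\C_P$.

Conversely, assume that $\D$ exists. We denote with a prime the numbers attached to $\D$, multiplied by $e_m$. When we use a weight $\kappa$ for $\C$, we use $\kappa/e_m$ for $\D$. The hypothesis implies that $\lambda-n\notin\Lambda$. Hence $\lambda=\alpha_r$ with $r<n$, and
$$
\alpha'_j=\alpha_j\quad(j<r),\qquad \alpha'_r>\alpha_r,\qquad 2\leq r\leq d_m.
$$
If $r=d_m$, then $m<g$ and $\alpha_0,\ldots,\alpha_{r-1}$ exhaust the classes divisible by $e_m$. In this case $\lambda$ is essential by Lemma \ref{lem:first}. We assume from now on that $r<d_m$. Then $\gamma'_j=\gamma_j$ and $p'_j=p_j$ for $j\leq r$, and $\kappa'_j=\kappa_j$ for $j<r$.

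Take the weight $\kappa=\max\{\kappa_1,\ldots,\kappa_r\}$. By Corollary \ref{cor:q}, we have $\alpha_r\leq u$ and $\alpha_{r-1}\leq u'$. We claim that there are $i<r$ and $l$ such that
\begin{equation}\label{eq:mirror}
i+r=2l+1,\qquad \alpha_i+\alpha_r-\delta=\gamma_l.
\end{equation}
If $\kappa=\kappa_r$, take $i=l=r-1$. Otherwise $\kappa=\kappa_j$ with $j<r$, and the lines $G_{\alpha_{j-1}}$ and $G_{\alpha_j}$ are different, by Lemma \ref{lem:ineq}. Choose a nonzero vector $\xi_i\in G_{\alpha_i}$ for each $i\leq r$. Let $J$ be the set of indices $i$ with $\xi_i\in\mathbb C\xi_r$, and let $I$ be its complement. Then $I\neq\emptyset$ and, by \eqref{eq:wedge}, Lemma \ref{lem:pairing} applies. This proves the claim.

\emph{Proof of} (E1). Apply Lemma \ref{lem:ineq} to $\D$, with the indices $i,r$ and $v=\min\{\alpha'_r,u'\}$. Comparing with \eqref{eq:mirror}, we get $v\leq\alpha_r$. Hence
$$
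\alpha'_{r-1}\leq u'\leq\alpha_r<\alpha'_r.
$$
So $r$ is the index $\rho$ of Corollary \ref{cor:q} for $\D$, and $u'=\kappa+p_r$. Since $u'\leq\alpha_r=\kappa_r+p_r$, we conclude that $\kappa=\kappa_r$ and $u'=\alpha_r$.

\emph{Proof of} (E2). The same corollary for $\D$ shows that $\alpha_j+p_r-n\in\Gamma$ for $j<r$, and that
$$
T=2u'-\delta=\alpha_r+p_r-n<\gamma_r.
$$
The elements of $\Gamma$ smaller than $\gamma_r$ lie in only $r$ classes modulo $n$. These are already taken by the numbers $\alpha_j+p_r-n$, $j<r$. Hence $T\notin\Gamma$.

\emph{Proof of} (E3). Let $d_{k-1}<r\leq d_k$, so that $k\leq m$. By Lemma \ref{lem:first} and (E1), we have $\kappa_r\geq\beta_k$. Assume that $\kappa_r=\beta_k$. Since $p_r=u'-\kappa$, Lemma \ref{lem:qbeta} for $\D$ gives
$$
N_{k-1}<p_r\leq N_{k-1}+n<\bb_k.
$$
As $p_r\in\Gamma$, it is a multiple of $e_{k-1}$. Then $T-\bb_k=2p_r-N_{k-1}-n$ is a multiple of $e_{k-1}$ greater than $N_{k-1}-n$. By (S2) we get $T\in\Gamma$, a contradiction.
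\end{proof}

\begin{corollary}
Two branches with the same semigroup and the same essential values have the same semimodule of differential values.
\end{corollary}
\begin{proof}
Otherwise, consider the least integer that belongs to exactly one of the two semimodules. By Theorem \ref{th:converse} it is essential for one branch, and it is not a value of the other.
\end{proof}

\begin{example}
At a generator that is not essential, the semimodule of the package may depend on the chosen form. We keep the notation of Example \ref{ex:one}. The branch $\D$ given by $(t^6,t^9\sqrt{1+2t})$ is an $E_2$-curvette invariant by $\theta_1$, so it has the first Ap\'ery sequence in \eqref{eq:two}. Thus $29$ is a minimal generator of $\Lambda^\D$, and it is not essential. Both $\theta_1+\theta_2$ and $\theta_2$ have value $29$ on $\D$. On $\C^0$, they are essential forms for $26$ and $29$ respectively. Hence both are totally $E_2$-dicritical, and their packages have the two different sequences in \eqref{eq:two}.
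\end{example}

\appendix
\section{The Characteristic Exponents as Weights}\label{app}
The two lemmas proved here are close to the results of \cite{AH} on the differential values that come from the classical semiroots. We give direct proofs.

\begin{proof}[Proof of Lemma \ref{lem:first}]
For $k=0$ we have $\rho=1$ and $\kappa_1=\beta_1$. Let $k\geq1$. The branch $\D=(F_{k+1}=0)$ is an $E_k$-curvette with $\tilde\C\cdot\tilde\D=\beta_{k+1}-\beta_k$. Let $\sigma$ be an essential form of $\D$ for $\infty$. By Lemma \ref{lem:bounds} for $\D$ and Lemma \ref{lem:transfer}, the number $p(\sigma)$ is $e_k$ times the corresponding number for $\D$, and
$$
2p(\sigma)<N_k+n.
$$
Proposition \ref{prop:dicritical}(1), applied to $\D$, describes $\pi^*\sigma$ at $P_0$. Evaluating on $\tilde\C$, we get
$$
\nu(\sigma)=p(\sigma)+\beta_k+\tilde\C\cdot\tilde\D=p(\sigma)+\beta_{k+1}.
$$

Take the weight $\kappa=\beta_{k+1}-1$, and let $\rho$ now denote the index given by Corollary \ref{cor:q}. We show that it is the index in the statement. We have $\kappa_\rho\geq\beta_{k+1}$ and $p_\rho\leq p(\sigma)$. The number $T=2p_\rho+\beta_{k+1}-n$ satisfies
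$$
\gamma_{\rho-1}<T<N_k+\beta_{k+1}=\gamma_{d_k}.
$$
Hence $\rho\leq d_k$. The numbers $\alpha_j+p_\rho-n$, $j<\rho$, are elements of $\Gamma$ smaller than $\bb_{k+1}$, and the first one is $p_\rho$. By (S2), $e_k$ divides $p_\rho$ and $\alpha_0,\ldots,\alpha_{\rho-1}$. It does not divide $T$, and so $T\notin\Gamma$.

Let $\omega$ realize $q(\kappa)=p_\rho$. By Lemma \ref{lem:bounds}(2) and Proposition \ref{prop:dicritical}(2), we have $\nu(\omega)=p_\rho+\beta_{k+1}$. This value is not a multiple of $e_k$, so it is at least $\alpha_\rho$. Therefore $\kappa_\rho=\beta_{k+1}$, and $e_k$ does not divide $\alpha_\rho$. Condition (E1) holds by the choice of $\rho$. Condition (E2) holds because $\alpha_\rho+p_\rho-n=T$, and (E3) holds because $2\leq\rho\leq d_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:qbeta}]
The form $\theta=nx\,dF_k-\bb_kF_k\,dx$ has $p(\theta)=N_{k-1}+n$ and $\nu(\theta)>\bb_k+n=p(\theta)+\beta_k$. This gives the upper bound.

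For the lower bound, we first show that every branch of genus at least $k$ satisfies
\begin{equation}\label{eq:ray}
\bb_k+je_{k-1}\in\Lambda,\qquad j\geq0.
\end{equation}
With the notation of \eqref{eq:F}, consider
$$
\eta=F_k\sum_{\zeta^{d_{k-1}}=1}(\zeta s)^j\,\frac{d\bigl(y-Y(\zeta s)\bigr)}{y-Y(\zeta s)}.
$$
Since $\ord Y>d_{k-1}$, we have $dY=Z(s)\,dx$ for a polynomial $Z$. The coefficients of $dx$ and $dy$ in $\eta$ are thus polynomials in $s,y$, invariant under $s\mapsto\zeta s$. Hence $\eta\in\Omega$. If $o_\zeta$ is the order of $y(t)-Y(\zeta t^{e_{k-1}})$, then
$$
a_\eta=(F_k\circ\phi)\,t^{je_{k-1}}\Bigl(\sum_\zeta\zeta^jo_\zeta+O(t)\Bigr).
$$
For $0\leq i<k$, let $H_i$ be the group of roots of unity of order dividing $e_i/e_{k-1}$. We have $o_\zeta=\beta_{i+1}$, where $i$ is the largest index such that $\zeta\in H_i$. Therefore
$$
\sum_\zeta\zeta^jo_\zeta=\beta_1\sum_{\zeta\in H_0}\zeta^j+\sum_{i=1}^{k-1}(\beta_{i+1}-\beta_i)\sum_{\zeta\in H_i}\zeta^j.
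$$
The sum over $H_i$ is $0$ or $\#H_i$, and the sum over $H_{k-1}=\{1\}$ is $1$. So the total is positive, which proves \eqref{eq:ray}.

Assume now that $q=q(\beta_k)\leq N_{k-1}$, and let $\omega$ realize this minimum. By (S2), $q$ is a multiple of $e_{k-1}$. Since $q<\bb_k$, Proposition \ref{prop:dicritical} gives an invariant $E_k$-curvette $\D$ of $\omega$, with $e_k\Lambda^\D+q-n\subset\Gamma$. By \eqref{eq:ray} for $\D$, we have $\bb_k+N_{k-1}-q\in e_k\Lambda^\D$. Hence $\bb_k+N_{k-1}-n\in\Gamma$. This is impossible, because $\bb_k+N_{k-1}=\gamma_{2d_{k-1}-1}$ is a term of the Ap\'ery sequence of $\Gamma$.
\end{proof}

\end{document}
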